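\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Well-posedness of the planar Rosensweig system]{A short proof of global well-posedness for the planar Rosensweig system of ferrofluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
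\keywords{Ferrofluids, weak solutions, global well-posedness, energy equality}
\subjclass[2020]{35Q35, 76D03, 76W05}

\begin{document}

\begin{abstract}
De Anna and Scrobogna proved that the Rosensweig system with Bloch--Torrey diffusion has a unique global weak solution in $\RR^2$ for all data of finite energy. We give a short proof of their theorem under the same hypotheses. Existence and uniqueness both come from one application of H\"older's inequality, which places every quadratic term in $L^{4/3}$ of space-time. No compactness argument and no Littlewood--Paley theory is needed. The proof also gives continuity in time, the energy equality and locally Lipschitz dependence on the initial data in $L^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The aim of this note is to simplify the theory of finite-energy solutions for a model of ferrofluid flow. A ferrofluid is a suspension of magnetic nanoparticles in a non-conducting liquid. In Rosensweig's description \cite{Ros}, its state consists of the velocity $u$, the spin $\Omega$ of the particles, the magnetization $M$ and the magnetic field $H$. The field pulls the liquid through the force $\mu_0M\cdot\nabla H$ and turns the particles through the torque $\mu_0M\times H$. The magnetization is transported by the flow, rotated by the spin and, in the Bloch--Torrey regularization \cite{Tor}, diffused.

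\smallskip\noindent
For planar flows the spin is $\Omega=(0,0,\omega)$, and the equations on $\RR_+\times\RR^2$, with $\RR_+=[0,\infty)$, read (cf.\ \cite{Scr})
\begin{equation}\label{system}
\begin{cases}
\rho_0(\partial_tu+u\cdot\nabla u)-(\eta+\zeta)\Delta u+\nabla p=\mu_0M\cdot\nabla H+2\zeta(\partial_2\omega,-\partial_1\omega),\\[2pt]
\rho_0k(\partial_t\omega+u\cdot\nabla\omega)-\eta'\Delta\omega=\mu_0M\times H+2\zeta(\curl u-2\omega),\\[2pt]
\partial_tM+u\cdot\nabla M-\sigma\Delta M=\omega M^\perp-\frac1\tau(M-\chi_0H),\\[2pt]
\Div(M+H)=F,\qquad \Div u=\curl H=0.
\end{cases}
\end{equation}
The coefficients are positive constants, the given function $F$ accounts for the applied field, and
\[
M^\perp=(-M_2,M_1),\qquad M\times H=M_1H_2-M_2H_1=M^\perp\cdot H,\qquad \curl u=\partial_1u_2-\partial_2u_1 .
\]
Thus $\omega M^\perp$ is the planar form of $\Omega\times M$.\footnote{The display of the planar system in the arXiv version of \cite{DS} has the opposite sign in this term. This is a misprint: the three-dimensional system, the weak formulation and the approximation scheme there all have the sign used here. Remark~\ref{rem:sign} treats the other sign. We have also restored the squares on the norms of $u$ and $\nabla u$ in $\EE$ and $\DD$ below.} An \emph{initial datum} is a quadruple $(u_0,\omega_0,M_0,H_0)$ that satisfies the last line of \eqref{system} at $t=0$.

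\smallskip\noindent
To shorten the formulas we write $U=(U_1,U_2,U_3)=(u,\omega,M)$ and
\begin{align*}
\nu_1&=\tfrac{\eta+\zeta}{\rho_0},& f_1&=-u\cdot\nabla u+\tfrac{\mu_0}{\rho_0}M\cdot\nabla H+\tfrac{2\zeta}{\rho_0}(\partial_2\omega,-\partial_1\omega),\\
\nu_2&=\tfrac{\eta'}{\rho_0k},& f_2&=-u\cdot\nabla\omega+\tfrac{\mu_0}{\rho_0k}M\times H+\tfrac{2\zeta}{\rho_0k}(\curl u-2\omega),\\
\nu_3&=\sigma,& f_3&=-u\cdot\nabla M+\omega M^\perp-\tfrac1\tau(M-\chi_0H).
\end{align*}
We denote by $\|\cdot\|$ the norm of $L^2=L^2(\RR^2)$, and by $\ip{\cdot}{\cdot}$ its inner product and the dualities that extend it.

\begin{definition}\label{def}
A quadruple $(u,\omega,M,H)$ is a weak solution of \eqref{system} on $[0,T]$ if
\begin{itemize}
\item[(i)] it lies in $L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^1)$ and satisfies the last line of \eqref{system} at almost every time;
\item[(ii)] for $j=1,2,3$, every test function $\varphi\in C_c^\infty(\RR_+\times\RR^2)$, divergence-free if $j=1$, and almost every $t\in(0,T)$,
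\[
\ip{U_j(t)}{\varphi(t)}-\ip{U_{0,j}}{\varphi(0)}
=\int_0^t\Big(\ip{U_j}{\partial_t\varphi}-\nu_j\ip{\nabla U_j}{\nabla\varphi}+\ip{f_j}{\varphi}\Big)\dd s,
\]
where $U_0=(u_0,\omega_0,M_0)$.
\end{itemize}
It is a global weak solution if this holds for every $T>0$.
\end{definition}

\noindent
The following is the global well-posedness theorem of De Anna and Scrobogna \cite[Theorem~1.2]{DS}.

\begin{theorem}\label{main}
Let $(u_0,\omega_0,M_0,H_0)$ be an initial datum in $L^2(\RR^2)$ and let
\[
F\in L^2_{\loc}(\RR_+;L^2(\RR^2))\cap W^{1,2}_{\loc}(\RR_+;\dot H^{-1}(\RR^2)).
\]
Then \eqref{system} has exactly one global weak solution. For every $t\ge0$ it satisfies
\begin{equation}\label{energy-ineq}
\EE(t)+\int_0^t\DD\,\dd s\le C\Big(\EE(0)+\int_0^t\big(\|F\|^2+\|F\|_{\dot H^{-1}}^2+\|\partial_tF\|_{\dot H^{-1}}^2\big)\dd s\Big),
\end{equation}
where $C$ depends only on the coefficients of the system, and
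\begin{align*}
\EE&=\rho_0\|u\|^2+\rho_0k\|\omega\|^2+\|M\|^2+\mu_0\|H\|^2,\\
\DD&=\|\nabla u\|^2+\|\nabla\omega\|^2+\|\nabla M\|^2+\|\Div M\|^2+\|M\|^2+\|H\|^2 .
\end{align*}
\end{theorem}

\noindent
Our proof shows in addition that the solution belongs to $C(\RR_+;L^2)$, obeys the energy equality \eqref{energy-eq}, and depends on its initial datum in a locally Lipschitz way in $L^2$ (Proposition~\ref{stability}).

\smallskip\noindent
Let us recall the earlier work. Amirat, Hamdache and Murat \cite{AHM} constructed global weak solutions in bounded three-dimensional domains, and Nochetto, Trivisa and Weber \cite{NTW} treated the case $\sigma=0$. In the plane, Scrobogna \cite{Scr} obtained unique global solutions for more regular data. The obstacle to $L^2$ data identified there is the force $M\cdot\nabla H$, which is estimated in $L^1_tH^{-1/2}_x$ only. The proof in \cite{DS}, the only proof of Theorem~\ref{main} that we know of, is built around this estimate. Existence is obtained from a Galerkin scheme, the energy bound of \cite{Scr}, and a compactness theorem for fractional time derivatives. Uniqueness is obtained by comparing two solutions in $\dot H^{-1/2}$, by means of Sobolev product laws and a paradifferential commutator estimate. A comparison in $L^2$ is set aside there as giving only weak--strong uniqueness.

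\smallskip\noindent
Our observation is that the force is more integrable in time than this. A field of finite energy lies in $L^4_tH^{1/2}_x\subset L^4_{t,x}$, and therefore
\begin{equation}\label{idea}
\|M\cdot\nabla H\|_{L^{4/3}_{t,x}}\le\|M\|_{L^4_{t,x}}\|\nabla H\|_{L^2_{t,x}}<\infty .
\end{equation}
The heat equation takes sources in $L^{4/3}_{t,x}$ back to the energy space, and both norms on the right of \eqref{idea} are small on short time intervals. Hence the system can be solved by contraction in a space that contains \emph{every} weak solution. This one estimate replaces both the compactness argument and the $\dot H^{-1/2}$ analysis. The algebraic structure of the coupling is needed only for the energy balance.

\smallskip\noindent
The tools themselves are classical. The use of $L^4_{t,x}$ for the Navier--Stokes equations goes back to Ladyzhenskaya \cite{Lad}, Lions and Prodi \cite{LP} and Lions \cite{Lio}. The contraction scheme is that of Fujita and Kato \cite{FK}, in a form close to \cite[Chapter~5]{BCD}. A general theory in the same spirit, combining a critical local Lipschitz bound with an energy estimate, is due to Agresti and Veraar \cite{AV}. The cancellations in the energy balance were found in \cite{AHM} and adapted to the plane in \cite{Scr}. We prove all that we need from these sources. Apart from elementary functional analysis, we take for granted only the Sobolev embedding \cite[Chapter~1]{BCD} and its dual,
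\begin{equation}\label{sobolev}
H^{1/2}(\RR^2)\hookrightarrow L^4(\RR^2),\qquad L^{4/3}(\RR^2)\hookrightarrow H^{-1/2}(\RR^2).
\end{equation}
The further results of \cite{DS}, on decay and on higher regularity, are not discussed here.

\smallskip\noindent
The note is organized as follows.
\begin{itemize}
\item In Section~\ref{sec:existence} we eliminate $H$ and $p$, estimate the nonlinearity, and construct a global solution satisfying \eqref{energy-ineq}.
\item In Section~\ref{sec:uniqueness} we deduce uniqueness from the same estimate.
\item Appendix~\ref{sec:heat} contains the proof of a standard lemma on the heat equation.
\end{itemize}

\section{Existence of weak solutions}\label{sec:existence}

\noindent
We first set up the function spaces. The norm of $H^s$ is $\|(1+|\xi|^2)^{s/2}\hat v\|$, with the unitary Fourier transform. For a compact interval $I=[t_0,t_1]\subset\RR_+$, let $X(I)$, $Y(I)$, $Z(I)$ be the Banach spaces with norms
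\begin{align*}
\|v\|_{X(I)}&=\|v\|_{L^\infty(I;L^2)}+\|v\|_{L^2(I;H^1)},\\
\|v\|_{Y(I)}&=\max\big\{\|v\|_{L^4(I;H^{1/2})},\ \|v\|_{L^2(I;H^1)}\big\},\\
\|f\|_{Z(I)}&=\inf_{f=g+h}\big(\|g\|_{L^{4/3}(I;H^{-1/2})}+\|h\|_{L^2(I;H^{-1})}\big).
\end{align*}
We omit $I$ when it is clear. The space $X$ is the energy space of Definition~\ref{def}. The Cauchy--Schwarz inequality $\|v\|_{H^{1/2}}^2\le\|v\|\,\|v\|_{H^1}$ and H\"older's inequality give
\begin{equation}\label{XYZ}
\|v\|_Y\le\|v\|_X,\qquad\int_I|\ip fv|\,\dd t\le\|f\|_Z\|v\|_Y .
\end{equation}
The advantage of $Y$ over $X$ is that, for a fixed $v$, the norm $\|v\|_{Y(I)}$ tends to $0$ with the length $|I|$.

\smallskip\noindent
We need the following linear fact, proved in Appendix~\ref{sec:heat}.

\begin{lemma}\label{heat}
Let $\nu>0$, $v_*\in L^2$ and $f\in Z(I)$. There is exactly one $v\in Y(I)$ such that
\begin{equation}\label{heat-eq}
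v(t)=v_*+\int_{t_0}^t(\nu\Delta v+f)\,\dd s\quad\text{in $H^{-1}$, for almost every $t\in I$.}
\end{equation}
It belongs to $C(I;L^2)$, the function $\|v\|^2$ is absolutely continuous, and
\begin{gather}
\frac12\ddt\|v\|^2+\nu\|\nabla v\|^2=\ip fv,\label{heat-id}\\
\|v\|_{X(I)}\le C_0\big(\|v_*\|+\|f\|_{Z(I)}\big),\label{heat-est}
\end{gather}
where $C_0\ge1$ depends only on $\nu$ and on an upper bound for $|I|$.
\end{lemma}

\noindent
Next we eliminate $H$. Let $\cQ$ be the Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$ and let $\cP=1-\cQ$. In every $H^s$ these are the orthogonal projections onto curl-free and divergence-free fields. Put $G=\nabla\Delta^{-1}F$. By Plancherel's theorem,
\begin{equation}\label{G}
\|G\|=\|F\|_{\dot H^{-1}},\qquad\|\partial_tG\|=\|\partial_tF\|_{\dot H^{-1}},\qquad\|\nabla G\|=\|F\|,
\end{equation}
so $G\in W^{1,2}(I;L^2)\cap L^2(I;H^1)\subset X(I)$ for every $I$. For $M,H\in L^2$, the equations $\Div(M+H)=F$ and $\curl H=0$ are equivalent to
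\begin{equation}\label{H}
H=G-\cQ M .
\end{equation}
From now on $H$ is given by \eqref{H}, and we set $N(U)=(\cP f_1,f_2,f_3)$. The next lemma is the only nonlinear estimate in the proof.

\begin{lemma}\label{nonlinear}
The map $N$ sends $Y(I)$ into $Z(I)$, and
\begin{equation}\label{lip}
\|N(U)-N(\tilde U)\|_Z\le C_1\big(|I|^{1/4}+\|G\|_Y+\|U\|_Y+\|\tilde U\|_Y\big)\|U-\tilde U\|_Y,
\end{equation}
where $C_1\ge1$ depends only on the coefficients.
\end{lemma}

\begin{proof}
Each component of $f_1,f_2,f_3$ is a linear combination of terms $\partial^\alpha w$ and $v\,\partial^\alpha w$, where $v,w$ are components of $(U,H)$ and $\partial^\alpha$ is a space derivative of order $0$ or $1$. By H\"older's inequality and \eqref{sobolev},
\begin{align*}
\|\partial^\alpha w\|_Z&\le\|\partial^\alpha w\|_{L^{4/3}(I;L^2)}\le|I|^{1/4}\|w\|_Y,\\
\|v\,\partial^\alpha w\|_Z&\le C\|v\,\partial^\alpha w\|_{L^{4/3}_{t,x}}\le C\|v\|_{L^4_{t,x}}\|\partial^\alpha w\|_{L^2_{t,x}}\le C\|v\|_Y\|w\|_Y .
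\end{align*}
The projections $\cP,\cQ$ do not increase the norms of $Y$ and $Z$. In particular $\|H\|_Y\le\|G\|_Y+\|U\|_Y$ and $\|H-\tilde H\|_Y\le\|U-\tilde U\|_Y$. Both claims follow, the second after writing $v\,\partial^\alpha w-\tilde v\,\partial^\alpha\tilde w=(v-\tilde v)\partial^\alpha w+\tilde v\,\partial^\alpha(w-\tilde w)$.
\end{proof}

\noindent
Let $AU=(\nu_1\Delta u,\nu_2\Delta\omega,\nu_3\Delta M)$. By a \emph{solution on $I$ with datum $U_*\in L^2$} we mean a function $U\in Y(I)$ such that
\begin{equation}\label{abstract}
U(t)=U_*+\int_{t_0}^t\big(AU+N(U)\big)\dd s\quad\text{in $H^{-1}$, for almost every $t\in I$.}
\end{equation}
By the two lemmas, any solution lies in $X(I)\cap C(I;L^2)$. We always take the continuous representative, for which \eqref{abstract} holds at every $t\in I$.

\smallskip\noindent
The solutions on $[0,T]$ with datum $U_0$ are exactly the weak solutions of Definition~\ref{def}. Indeed, a weak solution satisfies \eqref{H} and lies in $X\subset Y$, so $AU+N(U)\in L^1(0,T;H^{-1})$. We obtain \eqref{abstract} by taking in (ii) test functions that are constant in time on $[0,T]$ and range over a countable dense subset of $H^1$, or of $\cP H^1$ if $j=1$.\footnote{Divergence-free test fields are dense in $\cP H^1$. First approximate by a divergence-free field whose Fourier transform lies in $C_c^\infty(\RR^2\setminus\{0\})$. Such a field equals $(\nabla\psi)^\perp$ for a Schwartz function $\psi$, which can then be cut off.} The latter suffice because every term in the first component of \eqref{abstract} is divergence-free. Conversely, if \eqref{abstract} holds, then $\cQ u$ solves \eqref{heat-eq} with zero datum and zero source, so $\Div u=0$. This and \eqref{H} give (i). Since $U\in W^{1,1}(0,T;H^{-1})$, the product rule gives (ii).

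\smallskip\noindent
For the rest of the note, $C_0$ is a constant for which \eqref{heat-est} holds for the diagonal operator $\partial_t-A$ whenever $|I|\le1$, and $r=1/(8C_0C_1)$. We use \eqref{lip} in the following form:
\begin{equation}\label{half}
\max\big\{|I|^{1/4},\|G\|_Y,\|U\|_Y,\|\tilde U\|_Y\big\}\le r
\quad\Longrightarrow\quad
C_0\|N(U)-N(\tilde U)\|_Z\le\tfrac12\|U-\tilde U\|_Y .
\end{equation}

\begin{proof}[Proof of existence and of \eqref{energy-ineq}]
\emph{Step 1: local solutions.} Fix $t_0\ge0$ and $U_*\in L^2$, and let $I=[t_0,t_0+\delta]$ with $\delta\le r^4$. For $U\in Y(I)$, let $\Phi(U)\in Y(I)$ be the solution $V$ of
\[
\partial_tV-AV=N(U),\qquad V(t_0)=U_*,
\]
given by Lemma~\ref{heat}. The functions $G$ and $\Phi(0)$ are restrictions of fixed elements of $Y([t_0,t_0+1])$. We can therefore choose $\delta>0$ so that $\|G\|_{Y(I)}\le r$ and $\|\Phi(0)\|_{Y(I)}\le r/2$. On the closed ball of radius $r$ about $0$ in $Y(I)$, the bounds \eqref{XYZ}, \eqref{heat-est} and \eqref{half} give
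\[
\|\Phi(U)-\Phi(\tilde U)\|_Y\le\tfrac12\|U-\tilde U\|_Y,\qquad\text{and hence}\qquad\|\Phi(U)\|_Y\le\tfrac r2+\tfrac r2=r .
\]
So $\Phi$ is a contraction of this ball, and its fixed point is a solution on $I$ with datum $U_*$.

\smallskip\noindent
\emph{Step 2: the energy balance.} Let $U$ be any solution on $[0,T]$ with datum $U_0$. By \eqref{H}, the field $H\in Y$ also solves a heat equation with source in $Z$, namely
\[
\partial_tH-\sigma\Delta H=\partial_tG-\sigma\Delta G-\cQ f_3,\qquad H(0)=H_0 .
\]
Thus \eqref{heat-id} applies to each of $u,\omega,M,H$. The projections drop out of the pairings, because $\cP u=u$ and $\cQ H=H$.

At almost every time all four fields lie in $H^1\subset L^4$. Since $\Div u=0$, we have $\ip{u\cdot\nabla v}{w}=-\ip{u\cdot\nabla w}{v}$ for all $v,w\in H^1$, by density of test functions. In particular $\ip{u\cdot\nabla v}{v}=0$ and, because $\partial_iH_j=\partial_jH_i$,
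\[
\ip{u\cdot\nabla M}{H}=-\ip{u\cdot\nabla H}{M}=-\ip{M\cdot\nabla H}{u}.
\]
Using also $M^\perp\cdot M=0$ and $M^\perp\cdot H=M\times H$, we find
\begin{align*}
\frac{\rho_0}2\ddt\|u\|^2+(\eta+\zeta)\|\nabla u\|^2&=\mu_0\ip{M\cdot\nabla H}{u}+2\zeta\ip{\curl u}{\omega},\\
\frac{\rho_0k}2\ddt\|\omega\|^2+\eta'\|\nabla\omega\|^2+4\zeta\|\omega\|^2&=\mu_0\ip{M\times H}{\omega}+2\zeta\ip{\curl u}{\omega},\\
\frac12\ddt\|M\|^2+\sigma\|\nabla M\|^2+\frac1\tau\|M\|^2&=\frac{\chi_0}\tau\ip MH,\\
\frac12\ddt\|H\|^2+\sigma\|\nabla H\|^2+\frac{\chi_0}\tau\|H\|^2&=-\ip{M\cdot\nabla H}{u}-\ip{M\times H}{\omega}+\frac1\tau\ip MH\\
&\qquad+\ip{\partial_tG}{H}+\sigma\ip{\nabla G}{\nabla H}.
\end{align*}
Add the first three identities to $\mu_0$ times the fourth. The cubic terms cancel. Since $\|\nabla u\|=\|\curl u\|$, the terms containing $\zeta$ form a square. Finally, $\ip MH=\ip{\cQ M}{H}=\ip GH-\|H\|^2$. The result is the energy equality
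\begin{equation}\label{energy-eq}
\begin{aligned}
\frac12\ddt\EE&+\eta\|\nabla u\|^2+\eta'\|\nabla\omega\|^2+\zeta\|\curl u-2\omega\|^2+\sigma\|\nabla M\|^2+\frac1\tau\|M\|^2\\
&+\mu_0\sigma\|\nabla H\|^2+\frac{\mu_0+\chi_0+\mu_0\chi_0}\tau\|H\|^2\\
&\qquad=\mu_0\sigma\ip{\nabla G}{\nabla H}+\mu_0\ip{\partial_tG}{H}+\frac{\mu_0+\chi_0}\tau\ip GH .
\end{aligned}
\end{equation}
By Young's inequality, the right-hand side is at most half of the second line plus $C(\|\nabla G\|^2+\|\partial_tG\|^2+\|G\|^2)$. We integrate in time and use \eqref{G} and $\|\Div M\|\le\|\nabla M\|$. This proves \eqref{energy-ineq} for all $t\in[0,T]$, with a constant depending only on the coefficients.

\smallskip\noindent
\emph{Step 3: continuation.} Let $T^*$ be the supremum of those $T$ for which there is a solution on $[0,T]$ with datum $U_0$. By Step 1, $T^*>0$. These solutions are restrictions of a single function $U$ on $[0,T^*)$, by Proposition~\ref{stability} below, whose proof uses only Lemmas \ref{heat} and~\ref{nonlinear}.

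Suppose that $T^*<\infty$. Then \eqref{energy-ineq} gives $U\in X([0,T^*])\subset Y([0,T^*])$. Hence $U$ is a solution on the closed interval $[0,T^*]$, and so it is continuous in $L^2$ up to $T^*$. Step 1, with $t_0=T^*$ and $U_*=U(T^*)$, extends it beyond $T^*$. This contradiction shows that $T^*=\infty$.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec:uniqueness}

\noindent
We have seen that every weak solution solves \eqref{abstract}, and that $H$ is determined by $M$ through \eqref{H}. The case $U_0=\tilde U_0$ of the next statement therefore completes the proof of Theorem~\ref{main}.

\begin{prop}\label{stability}
Let $U,\tilde U$ be solutions on $[0,T]$ with data $U_0,\tilde U_0$ and the same $F$. Then
\[
\sup_{0\le t\le T}\|U(t)-\tilde U(t)\|\le L\,\|U_0-\tilde U_0\|,
\]
where $L$ depends only on the coefficients, on $T$, and on a bound for the norms of $G,U,\tilde U$ in $Y([0,T])$.
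\end{prop}

\begin{proof}
Let $W=(G,U,\tilde U)$ and $\theta(t)=\int_0^t\big(1+\|W\|_{H^1}^2+\|W\|_{H^{1/2}}^4\big)\dd s$. Divide $[0,T]$ into $m=\lceil\theta(T)/r^4\rceil$ consecutive intervals, on each of which $\theta$ increases by at most $r^4$. The hypothesis of \eqref{half} holds on each such interval $I=[t_0,t_1]$. By \eqref{heat-est} and \eqref{XYZ},
\[
\|U-\tilde U\|_{X(I)}\le C_0\|U(t_0)-\tilde U(t_0)\|+\tfrac12\|U-\tilde U\|_{X(I)} .
\]
Thus $\sup_I\|U-\tilde U\|\le2C_0\|U(t_0)-\tilde U(t_0)\|$, and the claim follows with $L=(2C_0)^m$.
\end{proof}

\noindent
For fixed $F$ and $T$, inequality \eqref{energy-ineq} shows that $L$ is uniform on bounded sets of initial data.

\begin{remark}\label{rem:sign}
Suppose that $\omega M^\perp$ is replaced by $-\omega M^\perp$ in \eqref{system}. The only change in the proof is an extra term $2\mu_0\ip{M\times H}{\omega}$ on the right of \eqref{energy-eq}. Let $R(t)$ be the bracket in \eqref{energy-ineq}. From \eqref{G} and $G(0)=H_0+\cQ M_0$ we get $\|G\|_{X([0,t])}^2\le CR(t)$. The identity for $\|M\|^2$ is unchanged and $\ip MH\le\frac14\|G\|^2$, so the same bound holds for $M$, and then for $H$. By \eqref{sobolev} and \eqref{XYZ}, $\int_0^t\|M\times H\|^2\dd s\le CR(t)^2$. Gronwall's lemma now gives \eqref{energy-ineq} on $[0,T]$, with a constant that also depends on upper bounds for $T$ and $R(T)$. This is enough for Step 3, so global existence and uniqueness hold for either sign.
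\end{remark}

\appendix

\section{A linear estimate}\label{sec:heat}

\begin{proof}[Proof of Lemma~\ref{heat}]
Let $J_n$ be the Fourier cut-off to $\{|\xi|\le n\}$. The Laplacian is bounded on $J_nL^2$, and $J_nf\in L^1(I;L^2)$. With data $(J_nv_*,J_nf)$, equation \eqref{heat-eq} is therefore a linear ordinary differential equation in $J_nL^2$. It has a unique solution $v_n\in W^{1,1}(I;J_nL^2)$, which satisfies \eqref{heat-id} with source $J_nf$. Integrating this identity and using \eqref{XYZ}, we get
\[
\|v_n\|_X^2\le C\big(\|J_nv_*\|^2+\|J_nf\|_Z\|v_n\|_X\big),
\]
where $C$ depends only on $\nu$ and an upper bound for $|I|$. By Young's inequality, this gives \eqref{heat-est} for $v_n$. The same argument applied to a difference gives
\[
\|v_n-v_m\|_X\le C_0\big(\|(J_n-J_m)v_*\|+\|(J_n-J_m)f\|_Z\big).
\]
By dominated convergence, $J_nv_*\to v_*$ in $L^2$ and $J_nf\to f$ in $Z$. Hence $v_n$ converges in $C(I;L^2)\cap L^2(I;H^1)$. In view of \eqref{XYZ}, we may pass to the limit in \eqref{heat-eq}, in \eqref{heat-est} and in the integrated form of \eqref{heat-id}. Finally, if $v\in Y(I)$ is any solution of \eqref{heat-eq}, then $J_nv$ solves the same ordinary differential equation as $v_n$. So $J_nv=v_n$ for every $n$, which proves uniqueness.
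\end{proof}

\end{document}
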